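\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath}
\allowdisplaybreaks

\let\na\nabla
\let\eps\varepsilon
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dt}{\triangle t}
\newcommand{\bn}{\overline{n}}
\newcommand{\bW}{\overline{W}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A short existence proof for optical lattices]{Time-discrete
energy-transport systems for optical lattices: a short existence proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A short proof is given for the theorem of Braukhoff and J\"ungel on the
existence of weak solutions to the time-discrete high-temperature
energy-transport equations for fermions in an optical lattice.
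The system is degenerate and contains a quadratic gradient term.
A Diesselhorst-type variable turns it into two diagonal equations without this
term. These are solved by Schauder's theorem and one weak limit, and the
quadratic term is restored afterwards by a choice of test functions.
No strong convergence of gradients is needed. All conclusions of the theorem,
including the energy and variance inequalities, are obtained under the
original hypotheses.
\end{abstract}

\maketitle

\section{Introduction}

Ultracold fermions in the standing wave of a laser field move much like
electrons in a crystal, and their transport can be observed directly
\cite{SHR12}. Starting from a Boltzmann equation for such a cloud, Braukhoff
and J\"ungel \cite{BrJu18} derived a high-temperature model for the particle
density $n$ and the ``reverted'' energy $W$. Its implicit Euler discretization
on the torus $\T^d$ of unit measure is
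\begin{align}
  \frac{1}{\dt}(n^k-n^{k-1}) &= \diver\bigg(\frac{W^k\na n^k}{g(n^k)}\bigg),
  \label{1.n} \\
  \frac{1}{\dt}(W^k-W^{k-1}) &= \kappa\diver\bigg(\frac{\na W^k}{g(n^k)}\bigg)
  - U\frac{W^k|\na n^k|^2}{g(n^k)}, \label{1.w}
\end{align}
where $g(s)=s(1-\eta s)$, $\kappa=(2d-1)/(2d)$, the constant $U>0$ measures the
on-site interaction, and $\eta\in(0,1]$ is a parameter of the statistics.
There is no control of $\na n^k$ on the set where $W^k$ vanishes, and the last
term in \eqref{1.w} is merely integrable.

The main theorem of \cite{BrJu18} states that \eqref{1.n}-\eqref{1.w} has a
bounded weak solution which satisfies two monotonicity properties. In this
paper, we prove it by a shorter and more elementary argument; see
Theorem \ref{thm.ex}.

\subsection*{Earlier work}

For the semiconductor energy-transport models in \cite{JPR13,ZaJu15}, the
degeneracy is removed by a positive lower bound for the temperature. No such
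bound is available for $W^k$. The proof in \cite{BrJu18}, which is the only one
known to us, uses two truncations, two regularizations, and the Leray-Schauder
theorem. The regularizations are removed one after the other, and each limit
requires the strong convergence of a gradient. For the second limit, this is
the content of a separate result on degenerate elliptic equations
\cite[Prop.~8]{BrJu18}. (We use the numbering of the arXiv version.)

Our starting point is that \eqref{1.n}-\eqref{1.w} resembles the stationary
thermistor problem, with $n^k$ as the electric potential, $-W^k$ as the
temperature, and a conductivity that vanishes at a finite temperature.
We borrow two classical ideas from that theory. The first is to write the Joule
heating in divergence form; see, e.g., \cite{HRS93}. The second is the
transformation of Diesselhorst \cite{Die00}, which was used for existence proofs
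by Cimatti \cite{Cim89}. Degenerate conductivities were treated by Chen and
Friedman \cite{ChFr93} and by Xu \cite{Xu93}. These works do not cover
\eqref{1.n}-\eqref{1.w}: here, the equation for the potential has a zeroth-order
term, and the diffusion coefficients depend on the potential.

\subsection*{Idea of the proof}

We abbreviate $(n,W)=(n^k,W^k)$, $(\bn,\bW)=(n^{k-1},W^{k-1})$ and set
$$
  a(s) = \frac{\dt}{g(s)}, \quad \omega(s) = \exp\bigg(\frac{Us^2}{2\kappa}\bigg).
$$
Subtracting $Un$ times \eqref{1.n} from \eqref{1.w} formally gives
\begin{equation}\label{1.div}
  W-\bW-Un(n-\bn) = \diver\big(a(n)(\kappa\na W-UnW\na n)\big).
\end{equation}
A time-continuous analog of this equation appears in \cite{BrJu18}, where it is
set aside in the analysis because of the term $\partial_t(n^2)$. Its discrete
counterpart $n(n-\bn)$, however, is just a bounded function.
Moreover, $\omega$ is an integrating factor for the flux:
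\begin{equation}\label{1.z}
  \kappa\na W-UnW\na n = \kappa\omega(n)\na z, \quad\mbox{where }W=\omega(n)z.
\end{equation}
Up to a constant factor, $\log z$ is Diesselhorst's variable. In semiconductor
theory, $z$ would be called a Slotboom variable \cite{Slo73}.
With $b=a\omega$, the system becomes
\begin{equation}\label{1.diag}
  n-\diver(b(n)z\na n) = \bn, \quad
  \big(\omega(n)z+Un\bn\big)-\kappa\diver(b(n)\na z) = \bW+Un^2.
\end{equation}

The only approximation we make is to multiply the loss term $\omega(n)z+Un\bn$
by $1-\eps/z$. This factor is the homographic penalization known from obstacle
problems \cite{BrNi82}. We treat it implicitly, in the spirit of Patankar's
linearization of loss terms \cite{Pat80}, so that the linear maximum principle
yields $\eps\le z\le C$. This makes \eqref{1.diag} uniformly elliptic without any
truncation. Since \eqref{1.n} and \eqref{1.div} are linear in the gradients,
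weak convergence suffices for the limit $\eps\to 0$. We return from
\eqref{1.div} to \eqref{1.w} only after this limit.

\bigskip\noindent
Section \ref{sec.conv} contains the compactness argument.
The theorem is formulated and proved in Section \ref{sec.ex}.


\section{A weak convergence result for the flux}\label{sec.conv}

Throughout the paper, we use the product and chain rules in
$H^1(\T^d)\cap L^\infty(\T^d)$ and the fact that $\na u=0$ a.e.\ in $\{u=0\}$ for
$u\in H^1(\T^d)$ \cite[Sections 7.3, 7.4]{GiTr01}. We also use the following
consequence of dominated convergence, valid on any measurable subset of $\T^d$:
\begin{equation}\label{2.prod}
  \left.\begin{array}{l}
  h_\eps\to h\mbox{ a.e.},\ |h_\eps|\le C, \\
  X_\eps\rightharpoonup X\mbox{ weakly in }L^2
  \end{array}\right\}
  \quad\Longrightarrow\quad h_\eps X_\eps\rightharpoonup hX\mbox{ weakly in }L^2.
\end{equation}
The letter $C$ denotes constants which do not depend on $\eps$.

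The next result does not involve any equation. The idea of gaining compactness
for $n_\eps$ from a product with $W_\eps$ is taken from the proof of
\cite[Prop.~8]{BrJu18}.

\begin{proposition}[Weak convergence]\label{prop.conv}
Let $I\subset\R$ be a compact interval and let $n_\eps$, $W_\eps\in H^1(\T^d)$ satisfy
\begin{equation}\label{2.bounds}
  n_\eps\in I,\quad 0\le W_\eps\le C\quad\mbox{a.e.}, \qquad
  \int_{\T^d}\big(|\na W_\eps|^2+W_\eps|\na n_\eps|^2\big)dx\le C.
\end{equation}
Then there are bounded functions $n$ and $W$ with $n\in I$, $W\ge 0$ a.e.\ and
$W$, $Wn\in H^1(\T^d)$ such that, along a subsequence $\eps\to 0$,
\begin{equation}\label{2.ae}
  W_\eps\to W\mbox{ a.e.}, \quad
  n_\eps\rightharpoonup n\mbox{ weakly in }L^2(\T^d), \quad
  n_\eps\to n\mbox{ a.e.\ in }P:=\{W>0\}.
\end{equation}
Moreover, with $J:=\na(Wn)-n\na W$, it holds for all $h\in C^0(I)$ that
\begin{align}
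  h(n_\eps)\na W_\eps\rightharpoonup h(n)\na W &\quad\mbox{weakly in }L^2(P),
  \label{2.W} \\
  h(n_\eps)W_\eps\na n_\eps\rightharpoonup h(n)J &\quad\mbox{weakly in }L^2(\T^d).
  \label{2.J}
\end{align}
\end{proposition}

\begin{proof}
{\em Step 1.} By \eqref{2.bounds}, both $(W_\eps)$ and $(W_\eps n_\eps)$ are bounded in
$H^1(\T^d)$. By Rellich's theorem, we can choose a subsequence along which both
converge weakly in $H^1(\T^d)$, strongly in $L^2(\T^d)$, and a.e., and along which
$n_\eps\rightharpoonup n$ weakly in $L^2(\T^d)$. Then $n\in I$ a.e. If $W$ is the limit
of $(W_\eps)$, the limit of $(W_\eps n_\eps)$ equals $Wn$ by \eqref{2.prod}.
Dividing $W_\eps n_\eps$ by $W_\eps$ shows that $n_\eps\to n$ a.e.\ in $P$.

{\em Step 2.} On $P$, we apply \eqref{2.prod} to $h(n_\eps)\na W_\eps$ and to both
terms on the right-hand side of
$$
  h(n_\eps)W_\eps\na n_\eps = h(n_\eps)\na(W_\eps n_\eps)-h(n_\eps)n_\eps\na W_\eps.
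$$
This proves \eqref{2.W}, and it proves \eqref{2.J} on $P$. On $\{W=0\}$, the functions
$W$ and $Wn$ vanish, so that $J=0$ a.e.\ there. For any $X\in L^2(\T^d;\R^d)$,
\eqref{2.bounds} and dominated convergence give
$$
  \bigg|\int_{\{W=0\}}h(n_\eps)W_\eps\na n_\eps\cdot Xdx\bigg|
  \le C\bigg(\int_{\{W=0\}}W_\eps|X|^2dx\bigg)^{1/2}\to 0.
$$
Hence, \eqref{2.J} also holds on $\{W=0\}$.
\end{proof}


\section{Existence of solutions to the time-discrete model}\label{sec.ex}

Let $\Var(u)=\int_{\T^d}u^2dx-(\int_{\T^d}udx)^2$. As in \cite{BrJu18}, the total energy
and the total variance are
$$
  W_{\rm tot}^k = W^k-\frac{U}{2}(n^k)^2, \quad
  V^k = \Var(W^k)+U\Var(n^k)\int_{\T^d}W^{k-1}dx.
$$
We prove \cite[Theorem 9]{BrJu18} in the following form.

\begin{theorem}[Existence of weak solutions]\label{thm.ex}
Let $\dt>0$, $U>0$, $\eta\in(0,1]$, and $0<\delta<1/(1+\eta)$. Assume that
$n^{k-1}$, $W^{k-1}\in L^\infty(\T^d)$ satisfy $\delta\le n^{k-1}\le(1-\delta)/\eta$ and
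$W^{k-1}\ge 0$. Then there are functions $n^k$, $W^k$ with
$$
  \delta\le n^k\le\|n^{k-1}\|_{L^\infty(\T^d)}, \quad
  0\le W^k\le\|W^{k-1}\|_{L^\infty(\T^d)}, \quad W^k,\ W^kn^k\in H^1(\T^d),
$$
which solve \eqref{1.n}-\eqref{1.w} in the sense that, with
$J^k=\na(W^kn^k)-n^k\na W^k$,
\begin{align}
  \frac{1}{\dt}\int_{\T^d}(n^k-n^{k-1})\phi_0dx
  &= -\int_{\T^d}\frac{J^k\cdot\na\phi_0}{g(n^k)}dx, \label{ex.n} \\
  \frac{1}{\dt}\int_{\T^d}(W^k-W^{k-1})W^k\phi_1dx
  &= -\kappa\int_{\T^d}\frac{\na W^k\cdot\na(W^k\phi_1)}{g(n^k)}dx
  - U\int_{\T^d}\frac{|J^k|^2}{g(n^k)}\phi_1dx \label{ex.w}
\end{align}
for all $\phi_0\in H^1(\T^d)$ and $\phi_1\in H^1(\T^d)\cap L^\infty(\T^d)$.
They satisfy
\begin{gather}
  \int_{\T^d}W^kdx\le\int_{\T^d}W^{k-1}dx, \quad
  \int_{\T^d}W_{\rm tot}^kdx\ge\int_{\T^d}W_{\rm tot}^{k-1}dx, \label{ex.mono} \\
  V^k+\dt\frac{2d-1}{d}\int_{\T^d}\frac{|\na W^k|^2}{g(n^k)}dx
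  \le\Var(W^{k-1})+U\Var(n^{k-1})\int_{\T^d}W^{k-1}dx. \label{ex.var}
\end{gather}
If $(n^{k-1},W^{k-1})$ is itself a weak solution for the preceding time step, the
right-hand side of \eqref{ex.var} is at most $V^{k-1}$. Finally,
$W^k\not\equiv 0$ whenever
\begin{equation}\label{ex.assump}
  \frac{U}{2}\Var(n^{k-1})<\int_{\T^d}W^{k-1}dx.
\end{equation}
\end{theorem}

\begin{remark}[Comments]\rm
1.\ The quantity $V^{k-1}$ contains $W^{k-2}$, so it is defined only when the scheme
is iterated; see \cite[Remark 10]{BrJu18}. Inequality \eqref{ex.var} is meaningful
for the first step as well. In the formula for $V^k$ that precedes
\cite[Theorem 9]{BrJu18}, the inner $W^k$ carries a misprinted square. Our $V^k$ is
the one in the claim of \cite[Section 5.6]{BrJu18}.

2.\ Of the function $g$, we use only that it is continuous and positive on
$[\delta,\|n^{k-1}\|_{L^\infty(\T^d)}]$. Our constants depend on $\dt$, and the
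limit $\dt\to 0$ is not addressed.
\qed
\end{remark}

For the proof, we use the notation $\bn$, $\bW$, $a$, $\omega$, $b=a\omega$ from the
introduction and set
$$
  N=\|\bn\|_{L^\infty(\T^d)}, \quad M=\|\bW\|_{L^\infty(\T^d)}, \quad
  L=M+UN^2, \quad I=[\delta,N].
$$
Since $g\ge\delta^2$ on $I$, the functions $a$, $\omega$, $b$ are smooth and positive
on $I$. Furthermore, $\omega\ge 1$ and $\kappa\omega'(s)=Us\omega(s)$.

\subsection{Solution of an approximate problem}

Both equations in \eqref{1.diag} are handled by the same standard linear result.

\begin{lemma}[Linear problem]\label{lem.lin}
Let $0<\lambda\le\Lambda$ and let $A$, $p$, $f$ be measurable functions with
$\lambda\le A\le\Lambda$, $1\le p\le\Lambda$, $0\le f\le\Lambda$. Then
$pu-\diver(A\na u)=f$ has a unique weak solution $u\in H^1(\T^d)$, and
$$
  \operatorname{ess\,inf}(f/p)\le u\le\|f\|_{L^\infty(\T^d)}, \quad
  \int_{\T^d}A|\na u|^2dx\le\|f\|_{L^\infty(\T^d)}^2.
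$$
For fixed $\lambda$ and $\Lambda$, the map $(A,p,f)\mapsto u$ is continuous with respect
to the $L^2(\T^d)$ norms.
\end{lemma}

\begin{proof}
Existence and uniqueness follow from the Lax-Milgram lemma. For
$c=\|f\|_{L^\infty(\T^d)}$, the test function $(u-c)_+=\max\{0,u-c\}$ gives
$$
  \int_{\T^d}p(u-c)_+^2dx\le\int_{\T^d}(f-pc)(u-c)_+dx\le 0,
$$
so $u\le c$. The lower bound follows in the same way from the test function
$(c'-u)_+$ with $c'=\operatorname{ess\,inf}(f/p)$, and the gradient bound from the test
function $u$. Let $(A_j,p_j,f_j)\to(A,p,f)$ in $L^2(\T^d)^3$. Every subsequence has
a further subsequence along which the data converge a.e.\ and the solutions $u_j$
converge weakly in $H^1(\T^d)$ and strongly in $L^2(\T^d)$. By \eqref{2.prod}, the
limit solves the problem with data $(A,p,f)$, so it equals $u$.
\end{proof}

\begin{lemma}[Approximate solutions]\label{lem.app}
For $0<\eps<1$, there exist $n_\eps$, $W_\eps\in H^1(\T^d)$ satisfying
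\eqref{2.bounds} and a function $r_\eps$ with
\begin{equation}\label{ex.r}
  0\le r_\eps\le C, \quad r_\eps W_\eps\le C\eps,
\end{equation}
such that, in the weak sense with test functions in $H^1(\T^d)$,
\begin{align}
  n_\eps-\bn &= \diver\big(a(n_\eps)W_\eps\na n_\eps\big), \label{ex.appn} \\
  W_\eps-\bW-Un_\eps(n_\eps-\bn)
  &= \diver\big(a(n_\eps)(\kappa\na W_\eps-Un_\eps W_\eps\na n_\eps)\big)+r_\eps.
  \label{ex.appw}
\end{align}
\end{lemma}

\begin{proof}
Consider the nonempty closed convex set
$$
  K=\big\{(n^*,z^*)\in L^2(\T^d)^2:\ \delta\le n^*\le N,\ \eps\le z^*\le\eps+L\big\}.
$$
For $(n^*,z^*)\in K$, let $S(n^*,z^*)=(n,z)$ be the solution to the decoupled linear
equations
\begin{align}
  n-\diver\big(b(n^*)z^*\na n\big) &= \bn, \label{ex.linn} \\
  \bigg(\omega(n^*)+\frac{Un^*\bn}{z^*}\bigg)(z-\eps)
  -\kappa\diver\big(b(n^*)\na z\big) &= \bW+U(n^*)^2. \label{ex.linz}
\end{align}
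Lemma \ref{lem.lin} applies to $u=n$ and to $u=z-\eps$, with constants
$\lambda$, $\Lambda$ which may depend on $\eps$ but not on $(n^*,z^*)$. It shows that
$S$ maps $K$ continuously into itself and that
\begin{equation}\label{ex.grad}
  \int_{\T^d}b(n^*)z^*|\na n|^2dx\le N^2, \quad
  \kappa\int_{\T^d}b(n^*)|\na z|^2dx\le L^2.
\end{equation}
Thus, $S(K)$ is bounded in $H^1(\T^d)^2$ and relatively compact in $L^2(\T^d)^2$.
Schauder's theorem \cite[Corollary 11.2]{GiTr01} provides a fixed point
$(n_\eps,z_\eps)\in K\cap H^1(\T^d)^2$. We define
$$
  W_\eps=\omega(n_\eps)z_\eps\in H^1(\T^d), \quad
  r_\eps=\frac{\eps}{z_\eps}(W_\eps+Un_\eps\bn).
$$
Then \eqref{ex.linn} is \eqref{ex.appn}. The zeroth-order term on the left-hand side of
\eqref{ex.linz} equals $W_\eps+Un_\eps\bn-r_\eps$, so \eqref{1.z} turns \eqref{ex.linz}
into \eqref{ex.appw}.

Clearly, $0<W_\eps\le\omega(N)(1+L)$. The bounds \eqref{ex.r} follow from
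$\eps/z_\eps\le 1$ and $W_\eps/z_\eps\le\omega(N)$. By \eqref{ex.grad}, the functions
$W_\eps^{1/2}\na n_\eps$ and $\na z_\eps$ are bounded in $L^2(\T^d)$ uniformly in $\eps$,
and by \eqref{1.z}, so is $\na W_\eps$. This proves \eqref{2.bounds}.
\end{proof}

\subsection{The limit $\eps\to 0$}

Let $n$, $W$, $J$, and $P$ be given by Proposition \ref{prop.conv}. We show that
$(n^k,W^k):=(n,W)$ has all the asserted properties. By \eqref{2.ae} and \eqref{2.J},
the limit in \eqref{ex.appn} yields
\begin{equation}\label{ex.limn}
  \int_{\T^d}(n-\bn)\phi_0dx+\int_{\T^d}a(n)J\cdot\na\phi_0dx=0
  \quad\mbox{for all }\phi_0\in H^1(\T^d),
\end{equation}
which is \eqref{ex.n}.

Next, let $\phi_1\in H^1(\T^d)\cap L^\infty(\T^d)$ and use $\psi=W\phi_1$ as a test
function in \eqref{ex.appw}. Both $\psi$ and $\na\psi$ vanish a.e.\ outside $P$.
In $P$, we have $n_\eps\to n$, $W_\eps\to W$, and, by \eqref{ex.r}, $r_\eps\to 0$ a.e.,
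and these sequences are uniformly bounded. Using \eqref{2.W} with $h=a$ and
\eqref{2.J} with $h(s)=sa(s)$, we obtain
\begin{equation}\label{ex.limw}
  \int_{\T^d}\big(W-\bW-Un(n-\bn)\big)\psi dx
  +\int_{\T^d}a(n)(\kappa\na W-UnJ)\cdot\na\psi dx=0.
\end{equation}

It remains to restore the quadratic term. Although $n$ need not belong to
$H^1(\T^d)$, the product $n\psi=(Wn)\phi_1$ does, and
$$
  \na(n\psi)=\phi_1\na(Wn)+Wn\na\phi_1=\phi_1J+n\na\psi.
$$
We take $\phi_0=Un\psi$ in \eqref{ex.limn} and add the result to \eqref{ex.limw}.
The terms containing $n(n-\bn)\psi$ and $nJ\cdot\na\psi$ cancel, leaving
\begin{equation}\label{ex.final}
  \int_{\T^d}(W-\bW)W\phi_1dx+\kappa\int_{\T^d}a(n)\na W\cdot\na(W\phi_1)dx
  +U\int_{\T^d}a(n)|J|^2\phi_1dx=0.
\end{equation}
This is \eqref{ex.w}.

\subsection{Upper bounds for $W$}\label{sec.upper}

Let $\beta\in C^1([0,\infty))$ be nonnegative and such that $s\mapsto s\beta(s)$ is
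nondecreasing. For $\phi_1=\beta(W)$, the last two integrals in \eqref{ex.final} are
nonnegative, and hence
$$
  \int_{\T^d}(W-\bW)W\beta(W)dx\le 0.
$$
For $\beta(s)=(s-M)_+^2$, the integrand is positive in $\{W>M\}$ and zero elsewhere.
Therefore, $W\le M$. The choice $\beta(s)=1/(s+\sigma)$ with $\sigma>0$ gives
$\int_{\T^d}W^2/(W+\sigma)dx\le\int_{\T^d}\bW dx$, and the limit $\sigma\to 0$ proves the
first inequality in \eqref{ex.mono}.

This argument applies to every weak solution. In particular, if
$(n^{k-1},W^{k-1})$ solves the preceding step, then
$\int_{\T^d}W^{k-1}dx\le\int_{\T^d}W^{k-2}dx$, and the right-hand side of \eqref{ex.var}
is at most $V^{k-1}$.

\subsection{Energy and variance estimates}

The remaining computations are a condensed form of those in
\cite[Sections 5.5, 5.6]{BrJu18}. The test function $1$ in \eqref{ex.appw} and
$r_\eps\ge 0$ give
$$
  \int_{\T^d}(W_\eps-\bW)dx\ge U\int_{\T^d}n_\eps(n_\eps-\bn)dx
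  \ge\frac{U}{2}\int_{\T^d}(n_\eps^2-\bn^2)dx.
$$
By \eqref{2.ae} and the weak lower semicontinuity of the $L^2$ norm, the inequality
between the outer terms persists in the limit. This is the second inequality in
\eqref{ex.mono}. Set $m=\int_{\T^d}Wdx$ and $\overline{m}=\int_{\T^d}\bW dx$. Since
$\phi_0=1$ in \eqref{ex.limn} shows that $n$ and $\bn$ have the same mean, we can
write this inequality as
\begin{equation}\label{ex.m}
  \overline{m}-m\le\frac{U}{2}\big(\Var(\bn)-\Var(n)\big).
\end{equation}
Under assumption \eqref{ex.assump}, it follows that
$m\ge\overline{m}-(U/2)\Var(\bn)>0$, so $W\not\equiv 0$.

Finally, we take $\phi_1=2$ in \eqref{ex.final} and use $2(W-\bW)W\ge W^2-\bW^2$:
$$
  \Var(W)+2\kappa\int_{\T^d}a(n)|\na W|^2dx\le\Var(\bW)+\overline{m}^2-m^2.
$$
By \eqref{ex.m} and $\overline{m}\ge 0$,
$$
  \overline{m}^2-m^2\le 2\overline{m}(\overline{m}-m)
  \le U\overline{m}\big(\Var(\bn)-\Var(n)\big).
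$$
Since $2\kappa a(n)=\dt(2d-1)/(d\,g(n))$, the last two inequalities combine to give
\eqref{ex.var}. The proof of Theorem \ref{thm.ex} is complete. \qed


\end{document}
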